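# Stimulated Optomechanical Thermalization of a Photonic Bose-Einstein Condensate

Claude

*Autonomous unpublished manuscript*

We determine how fast vibrating cavity mirrors thermalize a photon gas, using the full many-photon rate equations and arbitrary initial states. If every excited mode scatters directly into the ground mode, the thermalization time of $N$ photons lies asymptotically between $\ln N/(\gamma N)$ and $2\ln N/(\gamma N)$, where $\gamma$ is the smallest net single-photon rate into the ground mode. If even one mode lacks this coupling, the time grows at least as $\ln N$. A strongly damped mirror realizes the first case, and it is optimal up to a constant factor among mirrors of equal mass density and smooth response. Within the rate equations, broadband light is then converted into the ground mode with an efficiency approaching unity at any finite finesse.

Light can undergo Bose-Einstein condensation when a reservoir changes the energy of photons but not their number, as first observed in a dye-filled microcavity [1]. Weitz, Klaers, and Vewinger proposed to use the thermal motion of segmented cavity mirrors as the reservoir [2]. They showed by detailed balance that the Bose-Einstein distribution is stationary. From a classical sideband model they estimated that a two-dimensional gas needs $5.8\cdot10^{10}$ reflections to thermalize. This estimate does not depend on the photon number and exceeds what cavities provide.

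Related work has treated the onset of coherence in a phonon bath [3], hybrid atom-membrane cavities [4], and laser-cooled reservoirs [5]. Condensate growth in a heat bath has been described by kinetic equations [6] and by a master equation closed with an ansatz for the excited modes [7]. The mean-field equations for general scattering networks select the condensing modes [8,9]. Rigorous results cover a zero-temperature mean-field model [10], the relaxation rate at infinite temperature [11], and Gibbs samplers that do not conserve the boson number [12]. For two modes at zero temperature the problem is that of Dicke superradiance, whose $\ln N/N$ delay is well known [13]. We are not aware of a determination of the equilibration time of the number-conserving multimode gas at finite temperature.

Here we derive this time from the rate equations of [2], without factorizing correlations. We give a necessary and sufficient condition for Bose stimulation to accelerate thermalization, and a mirror that fulfills it. The resonant mirror assumed in [2] does not.

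Consider $N$ photons of one polarization in modes $j=0,\dots,M$, with energies $0=E_0<E_1\le\dots\le E_M$ above the cutoff. Write $\beta=1/k_BT$ and $x_j=e^{-\beta E_j}$. A photon is scattered from mode $k$ to mode $j\neq k$ at the rate

$$W_{jk}\,n_k(n_j+1),\qquad W_{jk}x_k=W_{kj}x_j. \tag{1}$$

The canonical distribution $\mu\propto\prod_jx_j^{n_j}$ is stationary. Let $D(t)$ be the total variation distance from $\mu$ at time $t$, maximized over initial states. The thermalization time $t_{th}(\epsilon)$ is the first time at which $D(t)\le\epsilon$. After this time all photon counting probabilities, including those of the thermal wing, are within $\epsilon$ of equilibrium.

For $j\geq1$ let $\bar n_j=x_j/(1-x_j)$. The largest of these numbers is $b=\bar n_1$, and $N_c=\sum_j\bar n_j$ is the critical photon number. We define

$$\gamma_j=W_{0j}-W_{j0},\qquad \gamma=\min_j\gamma_j,\qquad A=\sum_j\gamma_j\bar n_j. \tag{2}$$

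Detailed balance gives $W_{0j}=\gamma_j(1+\bar n_j)$ and $W_{j0}=\gamma_j\bar n_j$. For $\gamma>0$ we set $N_*=A/\gamma\ge N_c$ and $\Delta=N-N_*$. Our main result has three parts, each valid for arbitrary rates between the excited modes.

(A) Let $\gamma>0$, $\Delta>0$, and $\Lambda=\ln[(2+\beta E_M)N]$. If $\Delta^2\ge108(1+b)N\Lambda$, then

$$t_{th}(1/4)\le\frac{22\,\Lambda}{\gamma\,(N-N_*)}. \tag{3}$$

(B) For fixed rates with $\gamma>0$, any $0<\epsilon<1$, and $N\to\infty$,

$$\max\Big(\frac1\gamma,\frac2{\gamma_1}\Big)-o(1)\;\le\;\frac{N\,t_{th}(\epsilon)}{\ln N}\;\le\;\frac2\gamma+o(1). \tag{4}$$

In particular, if $\gamma_1=\gamma$, the distance $D$ drops abruptly from one to zero at the time $2\ln N/(\gamma N)$.

(C) For fixed rates with $\gamma=0$, there is a constant $C$ such that $t_{th}(\epsilon)\ge(1-\epsilon)(\ln N)/C-1$ for large $N$.

The derivation starts from the harmonic number $h(n)=1+\frac12+\dots+\frac1n$, with $h(0)=0$. It is a discrete counterpart of the logarithmic Lyapunov function used for the mean-field equations in [9]. Let $\mathcal L$ be the generator of (1), so that $d\langle f\rangle/dt=\langle\mathcal Lf\rangle$. The increments of $h$ cancel the stimulation factors exactly:

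$$\mathcal Lh(n_j)=\sum_kW_{jk}n_k-\mathbf 1_{n_j>0}\sum_kW_{kj}(n_k+1)\ \ge\ \sum_k\big[(W_{jk}-W_{kj})n_k-W_{kj}\big]. \tag{5}$$

With $R=\sum_j\gamma_jn_j\ge\gamma(N-n_0)$, this gives for the ground mode

$$\mathcal Lh(n_0)\ge R-A. \tag{6}$$

For $\gamma>0$ the right side is at least $\gamma(\Delta-n_0)$. Fix $0<\delta\le1/3$, and let $\tau$ be the first time at which $n_0\ge K_1=(1-\delta)\Delta$. Before $\tau$ the drift (6) is at least $\gamma\delta\Delta$. Optional stopping therefore yields

$$\langle\tau\rangle\le\frac{h(N)-h(n_0(0))}{\gamma\delta\Delta}. \tag{7}$$

Let us next show that the condensate, once formed, stays above $K=(1-2\delta)\Delta$. The number $n_0$ increases at the rate $(n_0+1)(R+Y)$ and decreases at the rate $n_0(A+Y)$, where $Y=\sum_j\gamma_j\bar n_jn_j\le bR$. Put $u=\delta\Delta/[(1+b)N]$ and $V=(1+u)^{-n_0}$. Then

$$\mathcal LV\le\frac{u\,n_0V}{1+u}\,\big[(1+u)A-(1-ub)R\big]. \tag{8}$$

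For $n_0\le K_1$ the bracket is not positive, because

$$(1-ub)R\ge\gamma(N_*+\delta\Delta-ubN)=\gamma(N_*+uN)\ge(1+u)A.$$

For $n_0>K_1$ we have $\mathcal LV\le NA(1+u)^{-K_1}$. A start with $n_0\ge K_1$ thus gives $\langle V(t)\rangle\le(1+NAt)(1+u)^{-K_1}$. By Markov's inequality and $\ln(1+u)\ge u/2$,

$$P\big(n_0(t)<K\big)\le\rho(t):=(1+NAt)\exp\Big[-\frac{\delta^2\Delta^2}{2(1+b)N}\Big]. \tag{9}$$

We now use the condensate to thermalize the remaining modes. Label a state by $m=(n_1,\dots,n_M)$, with $n_0=N-\sum_jm_j$. Let $\nu_t(m)$ be its probability, extended by zero where $n_0<0$, and let $e_j$ denote one added photon in mode $j$. We compare $\nu_t$ with the product distribution $\pi(m)=\prod_j(1-x_j)x_j^{m_j}$. On the allowed states,

$$\pi\ge e^{-B},\qquad B=N\beta E_M+N_c.$$

Define $F=1+\nu_t/\pi$ and $\Phi=\sum_m\pi F\ln(F/2)$, which is twice the relative entropy of $(\nu_t+\pi)/2$ with respect to $\pi$. Convexity gives $\Phi(0)\le B$. Pinsker's inequality gives $\|\nu_t-\pi\|^2\le\Phi$ in total variation. Moreover $\|\nu_t-\mu\|\le\|\nu_t-\pi\|$, since $\mu\ge\pi$ on the allowed states.

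We need one published inequality. For a single mode with loss coefficient $1+\bar n$ and gain coefficient $\bar n$, the relative entropy with respect to the thermal state decays at least as $e^{-t}$ [14]. Applying this to diagonal states, differentiating at $t=0$, and using the tensorization of entropy for product measures gives

$$\Phi\le\sum_mJ(m),\qquad J(m)=\pi(m)\sum_j\bar n_j(m_j+1)\big[F(m+e_j)-F(m)\big]\ln\frac{F(m+e_j)}{F(m)}. \tag{10}$$

By detailed balance, each pair of states $m,m'$ connected at a rate $w(m\to m')$ contributes

$$\pi(m)\,w(m\to m')\,[F(m')-F(m)]\ln\frac{F(m')}{F(m)}\ \ge 0$$

to $-d\Phi/dt$. We keep only the transitions $m\to m+e_j$ with $n_0\ge K$. Their rates are at least $\gamma K\bar n_j(m_j+1)$, so

$$-\frac{d\Phi}{dt}\ge\gamma K\sum_{n_0\ge K}J(m).$$

In the terms of (10) with $n_0<K$, the logarithm is at most $B+1$ in absolute value. The difference of the values of $F$ is at most the sum of the two values of $\nu_t/\pi$. Using $\pi(m)\bar n_j=\pi(m+e_j)(1+\bar n_j)$ and (9), these terms add up to at most $Z\rho(t)$, where

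$$Z=(B+1)\big[N_c+(1+2b)N\big].$$

Hence $d\Phi/dt\le-\gamma K(\Phi-Z\rho)$. Since $\rho$ increases with time, every start with $n_0\ge K_1$ satisfies

$$\|\nu_t-\mu\|^2\le Be^{-\gamma Kt}+Z\rho(t). \tag{11}$$

The distance from equilibrium never increases. By the strong Markov property, $D(t_1+t_2)$ is therefore at most the largest value of $P(\tau>t_1)$ plus the square root of (11) at $t=t_2$.

To obtain (A), choose $\delta=1/3$, $t_1=16\Lambda/(\gamma\Delta)$, and $t_2=6\Lambda/(\gamma\Delta)$. The hypothesis implies $N\ge\Delta\ge108\Lambda$, and hence $e^\Lambda>1000$ and $h(N)\le1.05\Lambda$. Equation (7) then gives $P(\tau>t_1)\le1/5$. Since $b\le N_c\le N_*<N$, we have

$$B+1\le e^\Lambda,\qquad Z\le e^{3\Lambda},\qquad 1+NAt_2\le e^{2\Lambda}.$$

The exponential in (9) is at most $e^{-6\Lambda}$. Thus (11) is at most $2e^{-\Lambda}<1/400$, and $D(t_1+t_2)\le1/5+1/20$. This proves (3).

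For (B) and (C), let $C$ denote constants independent of $N$. An upward jump of $h(n_j)$ has size $1/(n_j+1)$ and rate at most $CN(n_j+1)$. A downward jump has size $1/n_j$ and rate at most $CNn_j$. The difference between the change of $h(n_j)$ and its integrated drift is therefore a martingale of variance at most $CNt$. At times of order $\ln N/N$, it is $O(\sqrt{\ln N})$ in probability.

Suppose that $n_0$ stays below $\delta\Delta$ for a time $(1+\delta)\ln N/[\gamma(1-\delta)\Delta]$. By (6), $h(n_0)$ would then grow by at least $(1+\delta)\ln N-O(\sqrt{\ln N})$, which exceeds $h(N)$. So $n_0$ reaches $\delta\Delta$ within this time with probability tending to one. By (7), it reaches $K_1$ after a further mean time $O(1/N)$. After another time $(1+\delta)\ln N/(\gamma K)$ the bound (11) tends to zero, because $B=O(N)$, $Z=O(N^2)$, and $\rho$ is exponentially small. Letting $\delta\to0$ proves the upper bound in (4).

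For the lower bound $2/\gamma_1$, start with all photons in mode 1 and put $N'=N-n_0-n_1$. For $l\in\{0,1\}$ and $k\ge2$ we have $W_{lk}\ge W_{kl}$, so the net flow from $l$ to $k$ is at most $W_{kl}n_l$. Hence $\mathcal LN'\le CN$ and $\int_0^t\langle N'\rangle\le CNt^2$.

The function $g=\ln(n_0+1+b)$ obeys the same bounds on its jumps as $h(n_0)$. By concavity,

$$\mathcal Lg\le\frac{n_0(R-A)+R+Y}{n_0+1+b}\le R\le\gamma_1n_1+CN'.$$

Equation (5) gives $\mathcal Lh(n_1)\ge-\gamma_1n_0-C$. For $X=h(n_1)-g$ we therefore find

$$\mathcal LX\ge-\gamma_1N-C(1+N'). \tag{12}$$

Initially $X=\ln N+O(1)$, so at $t=(2-\delta)\ln N/(\gamma_1N)$ we still have $X\ge-(1-\delta)\ln N-O(\sqrt{\ln N})$. In equilibrium the excited occupations have bounded means, and $X=-\ln N+O(1)$ in probability. Thus $D(t)\to1$.

For the two remaining bounds, let $j$ be a mode of lowest energy among those with $\gamma_j=\gamma$. Every excited mode of lower energy has $\gamma_k>0$. Start with $n_0=\lceil N/2\rceil$ and $n_j=\lfloor N/2\rfloor$. Equations (5) and (6) give

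$$\mathcal Lh(n_j)\ge-\gamma N-C(1+R),\qquad\int_0^t\langle R\rangle\le1+At. \tag{13}$$

If $\gamma>0$, then at $t=(1-\delta)\ln N/(\gamma N)$ we have $h(n_j)\ge\delta\ln N-O(\sqrt{\ln N})$. In equilibrium $h(n_j)=O(1)$, so again $D(t)\to1$, which completes (B).

If $\gamma=0$, then $\langle h(n_j)\rangle\ge\ln N-C(1+t)$. Since $0\le h\le1+\ln N$ and the equilibrium mean is bounded, it follows that $D(t)\ge1-C(1+t)/\ln N$. This proves (C).

Let us now apply these results to the curved-mirror cavity of [2], with mirror spacing $d$ and transverse mode spacing $\Omega$. We write $\theta=k_BT/\hbar\Omega$, $G=\omega_{cutoff}/d$, and $\ell^2=\hbar/(m_{eff}\Omega)$, where $m_{eff}$ is the effective photon mass. The TEM$_{pq}$ modes $\phi_j$ form shells $s=p+q=0,\dots,\hat s$ of energy $s\hbar\Omega$.

We treat the mirror as a continuum of independent segments with mass $\sigma$ per area. Its displacement responds to pressure with a susceptibility whose imaginary part is $\chi''(\omega)$. The golden rule and the fluctuation-dissipation theorem give

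$$W_{jk}=G^2\,S\Big(\frac{E_k-E_j}\hbar\Big)\int\phi_j^2\phi_k^2\,d^2r,\qquad S(\omega)=\frac{2\hbar\chi''(\omega)}{1-e^{-\beta\hbar\omega}}. \tag{14}$$

The Fourier transform of a one-dimensional Hermite-Gauss intensity is $e^{-w/2}L_p(w)$, where $w=k^2\ell^2/2$ and $L_p$ is a Laguerre polynomial. The summed intensity of shell $s$ has the transform $e^{-w/2}\sum_{i\le s}L_i(w)$. Parseval's identity then yields

$$\int\phi_0^2\phi_{pq}^2\,d^2r=\frac{c_pc_q}{2\pi\ell^2},\qquad \sum_{j\in s,\;k\in s+1}\int\phi_j^2\phi_k^2\,d^2r=\frac{s+1}{2\pi\ell^2}, \tag{15}$$

with $c_p=4^{-p}\binom{2p}p$. These coefficients satisfy $\sum_{p+q=s}c_pc_q=1$. Since $\sqrt p\,c_p$ increases from its value $1/2$ at $p=1$, we also have $s\,c_pc_q\ge1/2$ for all $s\ge1$, with equality at $s=1$.

Consider first the resonant mirror of [2], idealized so that it couples only equal or adjacent shells. For $\hat s\ge2$ it has $\gamma=0$, and (C) applies. Its slowness can also be quantified at every photon number. By the variational principle, the longest relaxation time $t_{rel}$ is at least $\mathrm{Var}(f)/\mathcal E(f)$ for $f=\sum_jv_jn_j$, where

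$$\mathcal E(f)=\sum_{j<k}W_{jk}\langle n_k(n_j+1)\rangle(v_k-v_j)^2$$

and averages refer to $\mu$. We take $v=\max(s-s_0,0)$ in shell $s$, with $s_0=\lceil\theta\rceil<\hat s$, so that transitions involving the ground mode do not contribute.

The canonical partition function $z_N$ increases with $N$. Put $r=z_{N-1}/z_N$. Summing $P(n_k\ge a,\,n_j\ge a')=x_k^ax_j^{a'}z_{N-a-a'}/z_N$ over $a\ge1$ and $a'\ge0$ gives

$$\langle n_k(n_j+1)\rangle\le r\,\bar n_k(1+\bar n_j).$$

For the variance we use the permutation-cycle expansion of the ideal Bose gas. Given the cycle lengths, each cycle of length $l$ independently occupies mode $j$ with probability proportional to $x_j^l$. The mean number of cycles of length one is $r\sum_jx_j$. These cycles alone give $\mathrm{Var}(f)\ge r\sum_jx_j(v_j-\bar v)^2$, with $\bar v$ the Boltzmann average of $v$. The factor $r$ cancels, so that for all $N$

$$t_{rel}\ge\frac{\sum_{s=0}^{\hat s}(s+1)e^{-s/\theta}(v_s-\bar v)^2}{W\sum_{s=s_0}^{\hat s-1}(s+1)\,\bar n_{s+1}(1+\bar n_s)}\;\simeq\;\frac{8/e-9/e^2}{(e-1)^{-1}-\ln(1-1/e)}\;\frac{\theta^2}W\;>\;1.65\,\frac{\theta^2}W. \tag{16}$$

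Here $W=G^2S(\Omega)/(2\pi\ell^2)$, and $\bar n_s$ refers to one mode of shell $s$. The second form is the Riemann-sum limit for large $\theta$ and large $\hat s/\theta$.

A single photon changes its shell at a mean rate close to $2W$. The relaxation time thus corresponds to more than $3\theta^2$ such steps, whereas the estimate of [2] counts $\theta$ steps. For the parameters used there, $\theta\approx625$.

Now take instead a stiff and strongly damped mirror, whose resonance frequency and linewidth both equal $\omega_m=(\hat s+1)\Omega$. Its response is $\chi''=\omega/[\sigma\omega_m^3(1-y+y^2)]$ with $y=\omega^2/\omega_m^2$. Equations (14) and (15) give

$$\gamma_{pq}=\frac{\gamma_0}{\pi(\hat s+1)^3}\,\frac{s\,c_pc_q}{1-y+y^2},\qquad y=\frac{s^2}{(\hat s+1)^2},\qquad\gamma_0=\frac{\hbar G^2}{\sigma\ell^2\Omega^2}. \tag{17}$$

The factor $1/(1-y+y^2)$ lies between $1$ and $4/3$, and among the shells it is smallest at $s=1$. Hence

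$$\gamma=\gamma_1\ge\frac{\gamma_0}{2\pi(\hat s+1)^3},\qquad N_*\le\tfrac83N_c,$$

where the second bound follows by summing (17) over each shell. By (B), the thermalization time is asymptotically equal to $2\ln N/(\gamma N)$. For fixed $\hat s/\theta$ and large enough $\theta$, the finite-size bound (A) applies to all $N\ge3N_c$.

No smooth response does much better. A passive mirror obeys the sum rule $\int_0^\infty\omega\chi''d\omega=\pi/(2\sigma)$. Let $\zeta$ be the ratio of the Riemann sum $\Omega\sum_{s=1}^{\hat s}s\Omega\,\chi''(s\Omega)$ to this integral, so that $\zeta\lesssim1$ if $\chi''$ is smooth on the scale $\Omega$. The minimum $\gamma$ cannot exceed the average rate of shell $s$, which is $\hbar G^2\chi''(s\Omega)/[\pi\ell^2(s+1)]$. Summation over $s$ gives

$$\gamma\le\frac{3\zeta\gamma_0}{2\hat s(\hat s+1)(\hat s+2)}. \tag{18}$$

By (4), any other such mirror with the same $\sigma$ is asymptotically faster than (17) by at most a factor $8\pi\zeta$.

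Finally, let each photon leave the cavity at a rate $\kappa$. Loss lowers the drift of $h(n_0)$ by at most $\kappa$. With $N_{ex}=\sum_{j\ge1}n_j$ and $N_\kappa=N_*+\kappa/\gamma$, equation (6) becomes $\mathcal Lh(n_0)\ge\gamma(N_{ex}-N_\kappa)$. If the cavity is loaded with $N>N_\kappa$ photons of any spectrum, then

$$\int_0^t\langle N_{ex}\rangle\le h(N)/\gamma+N_\kappa t.$$

On average only $Ne^{-\kappa t}$ photons remain after the time $t$. Choosing $\kappa t=\ln(N/N_\kappa)$, we find that the mean fraction $\eta$ emitted from the ground mode satisfies

$$1-\eta\le\frac{\kappa\,h(N)}{\gamma N}+\frac{N_\kappa}N\Big(1+\ln\frac N{N_\kappa}\Big). \tag{19}$$

This tends to zero with increasing $N$ for every finite $\kappa$. Continuous Poissonian injection can only raise $h(n_0)$, so in a pumped steady state $\langle N_{ex}\rangle\le N_\kappa$ at any pump strength.

These results concern the rate equations (1). As in [2], they neglect coherences between transitions, static radiation-pressure shifts, and heating of the mirror. They describe a device as long as the stimulated rates stay below the mechanical linewidth and the small splittings, for example from astigmatism, that single out the TEM$_{pq}$ modes.

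They also do not make the room-temperature device of [2] practical. Its mass of $10^{-16}$ kg per $(1.2\,\mu\mathrm m)^2$, with $\Omega/2\pi=10$ GHz and $\hbar\omega_m=4k_BT$, gives only $\gamma\approx3\cdot10^{-11}\,\mathrm s^{-1}$. By (18), no other smooth response changes this greatly.

Cold nanostructures with few modes are more promising. Suppose that each excited mode couples to the ground mode with $g_0/2\pi=1$ MHz, the order reached for a single mode in [15], through a mechanical resonance of width $\Gamma/2\pi=4$ GHz. Then $\gamma=4g_0^2/\Gamma=2\pi\cdot1$ kHz. For $\kappa/2\pi=20$ MHz and negligible $N_*$, a pumped gas of $4\cdot10^5$ photons is at least 95% condensed.

To conclude, the time in which mirror motion thermalizes a large photon gas is decided by the direct coupling of the excited modes to the ground mode. If this coupling is present for all modes, the time falls as $\ln N/N$, with a prefactor fixed to within a factor of two in general and exactly for the damped mirror. Otherwise it grows with $N$. For a broadband mirror, the fixed number of reflections estimated in [2] is thus replaced by one that decreases with the stored photon number.

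**Literature:**

[1] J. Klaers, J. Schmitt, F. Vewinger, and M. Weitz, Nature **468**, 545 (2010).

[2] M. Weitz, J. Klaers, and F. Vewinger, arXiv:1211.4793.

[3] D. W. Snoke and S. M. Girvin, arXiv:1209.5369.

[4] M. Fani and M. H. Naderi, J. Opt. Soc. Am. B **33**, 1242 (2016).

[5] C.-H. Wang and J. M. Taylor, arXiv:1706.00789; C.-H. Wang, M. J. Gullans, J. V. Porto, W. D. Phillips, and J. M. Taylor, arXiv:1809.07777.

[6] H. Fröhlich, Int. J. Quantum Chem. **2**, 641 (1968).

[7] M. O. Scully, Phys. Rev. Lett. **82**, 3927 (1999); V. V. Kocharovsky, M. O. Scully, S.-Y. Zhu, and M. S. Zubairy, Phys. Rev. A **61**, 023609 (2000).

[8] D. Vorberg, W. Wustmann, R. Ketzmerick, and A. Eckardt, Phys. Rev. Lett. **111**, 240405 (2013).

[9] J. Knebel, M. F. Weber, T. Krüger, and E. Frey, Nat. Commun. **6**, 6977 (2015).

[10] T. Chen and A. Mezher, arXiv:2604.11756.

[11] S. Kim and F. Sau, Ann. Appl. Probab. **34**, 4899 (2024).

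[12] Š. Šmíd, R. Meister, M. Berta, and R. Bondesan, arXiv:2510.04954.

[13] See, e.g.: M. Gross and S. Haroche, Phys. Rep. **93**, 301 (1982).

[14] E. A. Carlen and J. Maas, J. Funct. Anal. **273**, 1810 (2017); see also G. De Palma and S. Huber, arXiv:1803.00470, Eq. (7) and Theorem 9.

[15] J. Chan et al., Nature **478**, 89 (2011).
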